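\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{construction}[equation]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\MinVol}{MinVol}
\DeclareMathOperator{\id}{id}
\newcommand{\eor}{\unskip\nobreak\hfill$\diamond$}

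\begin{document}

\title[Local circle actions on fibre bundles]
{Local circle actions on fibre bundles\\ with compact structure group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{$\cT$-structure} on a manifold is an open cover together with
torus actions on its members that commute on the overlaps.
We prove that a closed manifold has a $\cT$-structure whenever it is
the total space of a fibre bundle whose structure group is compact,
connected, and acts non-trivially on the connected fibre.
For such bundles this answers a question of Paternain and Petean.
It follows that their minimal entropy vanishes, and that every spin
bordism class of dimension at least three contains a connected manifold
of minimal entropy zero.
We also prove that the product of a closed connected manifold with a
sphere of positive dimension has minimal volume zero exactly when its
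Euler characteristic is zero. In particular, a product of two manifolds
of positive minimal volume can have minimal volume zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%=====================================================
\section{Introduction}
\label{sec:intro}
%=====================================================

This paper constructs commuting local circle actions on the total spaces
of fibre bundles, with no restriction on the base.
Here we describe the results informally;
the definitions are collected in Section~\ref{sec:defs}.

Cheeger and Gromov \cite{CG,Gr} introduced \emph{$\cF$-structures},
and the more special \emph{$\cT$-structures}, as local substitutes for
torus actions. A closed manifold with a \emph{polarized} $\cF$-structure
has minimal volume zero \cite{CG}. A closed manifold with an arbitrary
$\cF$-structure has minimal entropy zero, and its volume can be collapsed
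under a lower bound on the sectional curvature \cite{PP1}.

Fibre bundles give another way to collapse volume.
Let $E$ be the total space of a bundle whose structure group $G$ is compact
and connected and whose fibre has a $G$-invariant metric of non-negative
curvature. Shrinking the fibres keeps the curvature of $E$ bounded from
below \cite{FY}. In \cite[\S1]{PP2}, Paternain and Petean raised the
question of whether such an $E$ always has an $\cF$-structure.
They also left open whether its minimal entropy vanishes.
The difficulty is that a non-abelian structure group need not act on $E$,
and there may be no way to choose commuting circles in $G$ from fibre to
fibre; see Example~\ref{ex:obstruction}.

The answer is yes as soon as $G$ acts non-trivially.
No assumption on the curvature is needed.

\begin{theorem} \label{thm:intro1}
Let a compact connected Lie group $G$ act non-trivially on a closed
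connected manifold $F$. Then the total space of every bundle over a closed
manifold, with fibre $F$ and structure group $G$, has a $\cT$-structure.
In particular, its minimal entropy is zero.
\end{theorem}

\begin{proof}[Pointer to proof]
This is Part~(1) of Theorem~\ref{thm:bundles}, combined with
Theorem~\ref{thm:known}. The proof is in
Sections~\ref{sec:lie} and~\ref{sec:principal}.
\end{proof}

If $G$ acts trivially, the question includes the problem of whether every
closed manifold of non-negative curvature has an $\cF$-structure.
We do not address that problem.

The actions that we construct are allowed to move the points of the base.
A section of the adjoint bundle determines commuting fibrewise circle
actions wherever it does not vanish. Its zero set is a manifold of lower
dimension, over which we argue by induction. The actions obtained there
extend to a neighbourhood as bundle automorphisms that \emph{preserve the
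section}, and this forces them to commute with the fibrewise actions.

These actions can have fixed points, so they do not decide whether the
minimal volume vanishes. The simplest case is the product of a manifold
$N$ with the two-sphere. Rotation of the sphere fixes two copies of $N$,
and $N$ can be a hyperbolic manifold, which does not collapse.
Our second theorem says that nevertheless the only obstruction is the Euler
characteristic.

\begin{theorem} \label{thm:intro2}
Let $N$ be a closed connected manifold, and let $m \geq 1$. Then
$$ \MinVol(N \times S^m) = 0
   \quad \text{if and only if} \quad \chi(N \times S^m) = 0. $$
\end{theorem}

\begin{proof}[Pointer to proof]
This is contained in Theorem~\ref{thm:products}, which is proved in
Sections~\ref{sec:model} and~\ref{sec:lifting}.
\end{proof}

Several ingredients are classical. The circles attached to an element of a
Lie algebra are those behind the Thimm torus action in symplectic geometry
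\cite{GS,Wo}. The local model for Theorem~\ref{thm:intro2} comes from the
connected sum construction of Soma and Gromov \cite{So,Gr}.
We spread this model over $N$ by means of open books and of Asimov's round
handles \cite{As}.

The paper is organized as follows.
Section~\ref{sec:examples} illustrates the two theorems.
Section~\ref{sec:defs} gives the definitions and the full statements, and
derives the applications to connected sums and to spin bordism.
Sections~\ref{sec:lie}--\ref{sec:principal} treat bundles, and
Sections~\ref{sec:model}--\ref{sec:lifting} treat products with spheres;
these two parts can be read separately.
Section~\ref{sec:literature} compares our results with earlier work.

%=====================================================
\section{Examples}
\label{sec:examples}
%=====================================================

\subsection{Two-sphere bundles}

Let $V \to B$ be an oriented Euclidean vector bundle of rank three over a
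closed manifold, and let $E$ be its unit sphere bundle.

\begin{example} \label{ex:obstruction}
Two circle subgroups of $SO(3)$ commute only if they have the same axis.
So a $\cT$-structure on $E$ that consists of fibrewise rotations determines
a line sub-bundle of $V$. Such a sub-bundle need not exist.
For instance, over $S^4$ all vector bundles of ranks one and two are
trivial, so a non-trivial $V$ has no line sub-bundle. \eor
\end{example}

\begin{example} \label{ex:two charts}
Suppose that $\dim B \leq 5$. Choose a section $s$ of $V$ that is transverse
to the zero section, and let $Z$ be its zero set.
Over $B \setminus Z$, rotate each fibre of $E$ about the axis~$s$.

Over a tubular neighbourhood of $Z$, we can view $E$ as a bundle over $Z$
with fibre $D^3 \times S^2$, where the coordinate $x \in D^3$ is the value
of $s$. The action just defined takes place where $x \neq 0$. It fixes $x$
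and rotates $y \in S^2$ about $x$.
Since $\dim Z \leq 2$, the bundle $V|_Z$ has a nowhere vanishing section
$s'$. Rotate $x$ and $y$ \emph{together} about $s'$.
This second action commutes with the first, and the two actions form a
$\cT$-structure on $E$. \eor
\end{example}

\subsection{Other bundles}

Theorem~\ref{thm:intro1} applies to the unit tangent bundle of every closed
oriented manifold of dimension at least two, to the twistor space of every
closed oriented four-manifold, and to all bundles of complex or
quaternionic projective spaces with projective linear structure group.
By the theorems of Smale and Hatcher \cite{Sm,Ha}, it also applies to every
smooth oriented bundle with fibre $S^2$ or $S^3$.

For the fibre $S^3$ we obtain more. The group $SO(4)$ has a normal subgroup
$Sp(1)$ that acts freely on $S^3$. By Part~(2) of
Theorem~\ref{thm:bundles}, every oriented $S^3$-bundle over a closed
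manifold therefore has metrics with bounded curvature and uniformly small
injectivity radius.

\subsection{Hyperbolic manifolds times spheres}

Let $N$ be a closed hyperbolic manifold of odd dimension $n \geq 3$.
Then $\MinVol(N) > 0$, because $N$ has positive simplicial volume
\cite{Gr}. Also $\MinVol(S^2) > 0$, by the Gauss--Bonnet theorem.
By Theorem~\ref{thm:intro2},
$$ \MinVol(N \times S^2) = 0 . $$
So the minimal volume of a product is not bounded from below by any
positive multiple of the product of the minimal volumes, already in
dimension five.

%=====================================================
\section{Definitions and statements}
\label{sec:defs}
%=====================================================

All manifolds, bundles, and actions are smooth.

Let $M$ be a closed manifold. Its \textbf{minimal volume} $\MinVol(M)$ is
the infimum of the volumes of the Riemannian metrics on $M$ whose sectional
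curvature satisfies $|\sec| \leq 1$. Its \textbf{minimal entropy} is the
infimum, over the metrics of volume one, of the topological entropy of the
geodesic flow.

A \textbf{$\cT$-structure} on $M$ consists of a finite open cover $\{U_i\}$
and, for each $i$, an action with finite kernel of a torus $T_i$ of positive
dimension on $U_i$. Each intersection $U_{i_1} \cap \dots \cap U_{i_l}$ must
be invariant under $T_{i_1},\dots,T_{i_l}$, and these tori must commute on
it. The \textbf{orbit} of a point $x$ is its orbit under the product of the
tori $T_i$ with $x \in U_i$. The structure has \textbf{positive rank} if all
orbits have positive dimension. It is \textbf{polarized} if, moreover, the
dimension of the orbit of $x$ depends only on the set
$\{ i \mid x \in U_i \}$.
In an \textbf{$\cF$-structure} the tori are allowed to act on finite Galois
coverings of the sets $U_i$; see \cite[\S2]{PP2}.
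Every $\cT$-structure is an $\cF$-structure.

We will use the following known results.

\begin{theorem} \label{thm:known}
Let $M$ be a closed manifold with an $\cF$-structure.
\begin{enumerate}
\item The minimal entropy of $M$ is zero, and $M$ has metrics with
$\sec \geq -1$ and arbitrarily small volume
\textup{\cite[Theorems A and B]{PP1}}.
\item If the structure has positive rank, then $M$ has a sequence of
metrics with $|\sec| \leq 1$ whose injectivity radii tend to zero uniformly
\textup{\cite{CG}}.
\item If the structure is polarized, then $\MinVol(M) = 0$
\textup{\cite{CG}}.
\end{enumerate}
\end{theorem}

All of our tori will be circles, and the following vocabulary is convenient.

\begin{definition} \label{def:atlas}
Let $M$ be a manifold, not necessarily compact.
A \textbf{circle chart} on $M$ is a pair $(U,\xi)$, where $U$ is an open
subset and $\xi$ is the generating vector field of an action of
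$\R/2\pi\Z$ on $U$. Two circle charts $(U,\xi)$ and $(U',\xi')$ are
\textbf{compatible} if $U \cap U'$ is invariant under both actions and the
actions commute there. A \textbf{circle atlas} is a locally finite family of
pairwise compatible circle charts whose domains cover $M$. We call it
\begin{itemize}
\item \textbf{faithful} if the zero set of each of its vector fields is
nowhere dense;
\item \textbf{non-vanishing} if none of its vector fields has a zero;
\item \textbf{independent} if, at each point, the vector fields of the
charts that contain the point are linearly independent. \eor
\end{itemize}
\end{definition}

\begin{remark} \label{rk:atlas}
A faithful circle atlas on a closed manifold is a $\cT$-structure.
Indeed, a multiple intersection that involves $U_i$ is an intersection of
sets $U_i \cap U_j$, so it is invariant under the $i$th action.
If the atlas is non-vanishing, the structure has positive rank.
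If the atlas is independent, then on each intersection of $l$ domains the
product of the $l$ circles acts with finite stabilizers, so the structure
is polarized. \eor
\end{remark}

Here are our main results.

\begin{theorem} \label{thm:bundles}
Let a compact connected Lie group $G$ act on a closed connected manifold
$F$. Let $E$ be the total space of a bundle over a closed manifold, with
fibre $F$ and structure group $G$.
\begin{enumerate}
\item If $G$ acts non-trivially on $F$, then $E$ has a faithful circle
atlas, and hence a $\cT$-structure.
\item If $G$ has a closed connected normal subgroup of positive dimension
that acts on $F$ with finite stabilizers, then $E$ has a non-vanishing
circle atlas, and hence a $\cT$-structure of positive rank.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{thm:products}
Let $N$ be a closed connected manifold, and let $m \geq 1$.
The following are equivalent.
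\begin{enumerate}[label=\textup{(\alph*)}]
\item $\chi(N \times S^m) = 0$.
\item $N \times S^m$ has an independent circle atlas.
\item $\MinVol(N \times S^m) = 0$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:bundles} is proved at the end of
Section~\ref{sec:principal}, and Theorem~\ref{thm:products} at the end of
Section~\ref{sec:lifting}. Granting them, we obtain the analogues for
minimal entropy of Theorems A and~B of \cite{PP2}, the latter for
non-trivial actions.

\begin{corollary} \label{cor:bordism}
Let $n \geq 3$.
\begin{enumerate}
\item Let $E$ be a connected $n$-manifold as in Part~\textup{(1)} of
Theorem~\ref{thm:bundles}. Let $X$ be a closed connected $n$-manifold with
an $\cF$-structure in which at least one of the Galois coverings is trivial.
Then $X \# E$ has an $\cF$-structure.
\item Every class in $\Omega_n^{\mathrm{Spin}}$ contains a connected
manifold with an $\cF$-structure.
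\end{enumerate}
All these manifolds have minimal entropy zero.
\end{corollary}

\begin{proof}
By \cite[Theorem~5.9]{PP1}, in the form recalled in \cite[\S1]{PP2}, the
connected sum of two $n$-manifolds with $\cF$-structures has an
$\cF$-structure, provided that each structure has a trivial covering.
This gives (1). The resulting structure has a circle action on the neck,
so the operation can be repeated.

For (2), consider $\alpha \colon \Omega_n^{\mathrm{Spin}} \to KO_n$.
Every element of its kernel is represented by an $\mathbb{HP}^2$-bundle
with structure group $PSp(3)$ \cite{St,KS}. Theorem~\ref{thm:bundles}
applies to each component of such a bundle.
When $KO_n$ is non-zero, it is generated by the $\alpha$-invariant of one of
$$ J^k, \qquad J^k \times S^1, \qquad J^k \times S^1 \times S^1,
   \qquad J^k \times K3, $$
where $J$ is any spin eight-manifold with $\hat A(J)=1$ and the circles
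carry the non-bounding spin structure.
By \cite[\S3]{PP2}, the $K3$ surface and a suitable $J$ have
$\cF$-structures with a trivial covering. Hence so do these products.
Now take connected sums.

The last assertion follows from Theorem~\ref{thm:known}.
\end{proof}

%=====================================================
\section{Circles attached to elements of a Lie algebra}
\label{sec:lie}
%=====================================================

This section involves only Lie theory.
A non-zero vector in $\R^3 = \mathfrak{so}(3)$ determines the circle of
rotations about it. The following lemma extends this to all compact
connected groups.

\begin{lemma} \label{lem:circles}
Let $K$ be a compact connected Lie group with Lie algebra $\fk \neq 0$.
There exist $\Ad(K)$-invariant open sets $O_1,\dots,O_r$ whose union is
$\fk \setminus \{0\}$, and smooth $\Ad(K)$-equivariant maps
$c_i \colon O_i \to \fk \setminus \{0\}$, such that
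\begin{enumerate}
\item $\exp(2\pi c_i(v)) = 1$ and $[c_i(v),v] = 0$ for all $v \in O_i$;
\item $[c_i(v),c_j(v)] = 0$ for all $v \in O_i \cap O_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the centre of $K$ contains a circle, take $r=1$ and let $c_1$ be
constant, equal to a generator of this circle.
So assume that $K$ is semisimple.

Let $\ft$ be the Lie algebra of a maximal torus, let
$\alpha_1,\dots,\alpha_r$ be simple roots, and let
$\ft_+ = \{ x \in \ft \mid \alpha_j(x) \geq 0 \text{ for all } j \}$.
We use two standard facts about compact connected Lie groups.
First, each adjoint orbit meets the closed Weyl chamber in exactly one
point, which depends continuously on the orbit. Second, the stabilizer $K_x$
of a point $x \in \ft$ is connected, and its roots are the roots that vanish
on $x$.

For $v \in \fk$, denote by $v_+$ the point of its orbit in $\ft_+$, and set
$$ O_i := \{ v \in \fk \mid \alpha_i(v_+) > 0 \}. $$
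These sets are open and invariant. Their union is $\fk \setminus \{0\}$,
because the simple roots span~$\ft^*$.
Choose $\eta_i \in \ft$ such that $\alpha_i(\eta_i) > 0$, such that
$\alpha_j(\eta_i) = 0$ for $j \neq i$, and such that $\exp(2\pi\eta_i) = 1$.
We claim that the formula
\begin{equation} \label{eq:ci}
 c_i(\Ad_g x) := \Ad_g \eta_i
 \qquad \text{for } g \in K \text{ and } x \in \ft_+ \cap O_i
\end{equation}
gives a well defined smooth map on $O_i$.

Let $L$ be the stabilizer of $\eta_i$ and $\fl$ its Lie algebra.
The simple roots of $L$ are the $\alpha_j$ with $j \neq i$.
The set $\Omega := \Ad(L)(\ft_+ \cap O_i)$ consists of those elements of
$\fl$ whose representative in the closed Weyl chamber of $L$ satisfies
$\alpha_i > 0$. So $\Omega$ is open in $\fl$.
Consider the smooth equivariant surjection
$$ \Phi \colon K \times_L \Omega \to O_i, \qquad [g,y] \mapsto \Ad_g y . $$

Let $x \in \ft_+ \cap O_i$. A positive root that is not a root of $L$
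contains $\alpha_i$ with a positive coefficient, so it is positive on $x$.
This has two consequences.
First, $K_x \subset L$. Since each orbit meets $\ft_+$ only once, it follows
that $\Phi$ is injective.
Second, $\zeta \mapsto [\zeta,x]$ is invertible on the orthogonal complement
$\fl^\perp$. The differential of $\Phi$ at $[1,x]$ is the map
$$ \fl^\perp \oplus \fl \to \fk, \qquad (\zeta,y) \mapsto [\zeta,x] + y, $$
so it is invertible. By equivariance, $\Phi$ is a local diffeomorphism
everywhere, and hence a diffeomorphism.
The map \eqref{eq:ci} is the composition of $\Phi^{-1}$ with
$[g,y] \mapsto \Ad_g \eta_i$. This proves the claim.

Equivariance of $c_i$ and the equality $\exp(2\pi c_i(v))=1$ are clear from
\eqref{eq:ci}. If $v = \Ad_g v_+$, then $v$ and all the elements $c_i(v)$
that are defined lie in the abelian subalgebra $\Ad_g \ft$, so they commute.
\end{proof}

\begin{remark} \label{rk:normal}
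Suppose that $K$ is a closed connected normal subgroup of a compact
connected Lie group $G$. Then $\fg$ is the direct sum of $\fk$ and an ideal
that commutes with $\fk$. So $\Ad(G)$ and $\Ad(K)$ induce the same group of
transformations of $\fk$. Hence the sets $O_i$ are $G$-invariant and the
maps $c_i$ are $G$-equivariant. \eor
\end{remark}

%=====================================================
\section{Invariant atlases: from principal bundles to associated bundles}
\label{sec:principal}
%=====================================================

In this section we prove Theorem~\ref{thm:bundles}.

Fix a compact connected Lie group $G$ and a closed connected normal subgroup
$K$ with Lie algebra $\fk \neq 0$. We regard a principal $G$-bundle as a
manifold $P$ with a free left action of $G$. For a $G$-manifold $X$, the
associated bundle is the quotient $P \times_G X := (P \times X)/G$ by the
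diagonal action.

\begin{construction} \label{c:induced}
A circle chart on $P$ is \textbf{invariant} if its domain $U$ is
$G$-invariant and its circle action commutes with $G$.
Such a chart induces a circle chart on $P \times_G X$, with domain
$U \times_G X$ and action $\theta \cdot [p,x] = [\theta \cdot p, x]$.
Compatible charts induce compatible charts. So a finite atlas of invariant
charts on $P$ induces a circle atlas on $P \times_G X$. \eor
\end{construction}

We say that $X$ is \textbf{$\fk$-faithful} if, for every non-zero
$\zeta \in \fk$, the vector field that $\zeta$ generates on $X$ has a
nowhere dense zero set. We say that $X$ is \textbf{$\fk$-free} if none of
these vector fields has a zero. If $X$ has one of these two properties, then
so does $Y \times X$, with the diagonal action, for every $G$-manifold $Y$.

The fibre will grow during the induction, so we treat all fibres at once.

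\begin{proposition} \label{prop:principal}
Let $P$ be a closed manifold with a free $G$-action.
Then $P$ has a finite atlas of invariant circle charts with the following
property. For every $G$-manifold $X$, not necessarily compact, the induced
atlas on $P \times_G X$ is faithful if $X$ is $\fk$-faithful, and it is
non-vanishing if $X$ is $\fk$-free.
\end{proposition}

\begin{proof}
We argue by induction on $\dim P$. For the empty manifold we take the empty
atlas.

Choose a section of the vector bundle $P \times_G \fk \to P/G$ that is
transverse to the zero section. It corresponds to an equivariant map
$$ s \colon P \to \fk, \qquad s(gp) = \Ad_g s(p), $$
for which $0$ is a regular value. Then $P_0 := s^{-1}(0)$ is a closed
manifold with a free $G$-action. It is either empty or of dimension
$\dim P - \dim \fk < \dim P$.

\medskip\noindent
\emph{Step 1: charts away from $P_0$.}
Take $O_i$ and $c_i$ as in Lemma~\ref{lem:circles} and
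Remark~\ref{rk:normal}. The sets $U_i := s^{-1}(O_i)$ are open and
$G$-invariant, and they cover $P \setminus P_0$.
For $p \in U_i$ and $\theta \in \R/2\pi\Z$, define
\begin{equation} \label{eq:gauge}
 a_i^\theta(p) := \exp\big(\theta \, c_i(s(p))\big) \, p .
\end{equation}
Because $c_i(s(p))$ commutes with $s(p)$, we have
$s(a_i^\theta(p)) = s(p)$. Therefore \eqref{eq:gauge} is a circle action on
$U_i$. It commutes with $G$, because $c_i \circ s$ is equivariant.
We make the following observation.

\begin{quote}
$(*)$ \ The chart $(U_i,a_i)$ is compatible with every invariant circle
chart whose action preserves the map $s$.
\end{quote}

Indeed, let $U$ be the domain of such a chart, and let $b$ be one of the
transformations in its circle action.
The set $U \cap U_i$ is $G$-invariant, and $a_i$ moves each point within its
$G$-orbit, so $a_i$ preserves $U \cap U_i$.
Since $s \circ b = s$, the map $b$ also preserves $U \cap U_i$.
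Finally, since $b$ commutes with $G$, for $p \in U \cap U_i$ we have
$$ b\big(a_i^\theta(p)\big)
   = \exp\big(\theta\, c_i(s(p))\big)\, b(p)
   = \exp\big(\theta\, c_i(s(b(p)))\big)\, b(p)
   = a_i^\theta\big(b(p)\big). $$
This proves $(*)$. In particular, the charts $(U_i,a_i)$ are compatible with
each other.

\medskip\noindent
\emph{Step 2: charts near $P_0$.}
Fix an $\Ad(G)$-invariant inner product on $\fk$.
Since $P$ is compact, a small open ball $D \subset \fk$ about $0$ consists
of regular values of $s$. Choose a $G$-invariant Riemannian metric on $P$.
The orthogonal complements to the fibres of $s$ form an invariant connection
for the proper submersion $s^{-1}(D) \to D$. Parallel transport along the
radii of $D$ gives a $G$-equivariant diffeomorphism
\begin{equation} \label{eq:tube}
 s^{-1}(D) \cong P_0 \times D ,
\end{equation}
where $G$ acts diagonally on the right hand side, and where $s$ becomes the
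projection to $D$.

Let $\{(W_j,\xi_j)\}$ be an atlas on $P_0$ as in the induction hypothesis.
Let the $j$th circle act on $W_j \times D$ through the first factor.
By \eqref{eq:tube}, this gives invariant circle charts on~$P$.
They cover $s^{-1}(D)$, and they are compatible with each other.
Their actions preserve $s$, so by $(*)$ they are compatible with the charts
of Step~1. Together, the charts of the two steps form a finite atlas of
invariant charts on $P$.

\medskip\noindent
\emph{Step 3: zeros of the induced vector fields.}
Let $X$ be a $G$-manifold. The action induced by $a_i$ is
$$ [p,x] \mapsto \big[p, \ \exp\big(-\theta\, c_i(s(p))\big)\, x\big]. $$
So on each fibre of $U_i \times_G X \to U_i/G$, identified with $X$, its
vector field is generated by a non-zero element of $\fk$.
If $X$ is $\fk$-faithful, the zero set is closed and has empty interior in
each fibre, so it is nowhere dense. If $X$ is $\fk$-free, the zero set is
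empty.

For the charts of Step~2, the identification \eqref{eq:tube} gives
$$ s^{-1}(D) \times_G X \ \cong \ (P_0 \times D \times X)/G
   \ = \ P_0 \times_G (D \times X). $$
Under this identification, the induced charts are exactly those that the
atlas of $P_0$ induces for the $G$-manifold $D \times X$.
If $X$ is $\fk$-faithful or $\fk$-free, then so is $D \times X$.
So the induction hypothesis gives the required property for these charts
too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundles}]
Write $E = P \times_G F$, where $P$ is a closed manifold with a free
$G$-action.

For Part~(1), divide $G$ and $P$ by the kernel of the action on $F$.
This does not change $E$. So we may assume that $G$ acts effectively on $F$
and has positive dimension. Take $K = G$.
With respect to an invariant metric, each non-zero element of $\fg$
generates a non-zero Killing field on $F$. Since $F$ is connected, this
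field cannot vanish on a non-empty open set.
So $F$ is $\fk$-faithful, and Proposition~\ref{prop:principal} gives a
faithful circle atlas on $E$.

For Part~(2), take $K$ to be the given normal subgroup.
Then $F$ is $\fk$-free, and Proposition~\ref{prop:principal} gives a
non-vanishing circle atlas on $E$.

In both cases, Remark~\ref{rk:atlas} gives the $\cT$-structure.
\end{proof}

%=====================================================
\section{A periodic atlas on the cylinder}
\label{sec:model}
%=====================================================

We now turn to Theorem~\ref{thm:products}. This section builds the local
model. Rotation of $S^{2k}$ gives a circle action on $\R \times S^{2k}$
whose fixed set consists of two lines. We replace it by a chain of local
actions whose fixed sets are circles; along these circles we can rotate.

\begin{lemma} \label{lem:model}
Let $k \geq 1$ and $\varepsilon > 0$. Then $\R \times S^{2k}$ has an
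independent circle atlas such that
\begin{enumerate}
\item translation by $\varepsilon$ permutes the charts;
\item the domain of each chart is contained in $J \times S^{2k}$ for some
closed interval $J$ of length~$\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
After rescaling $\R$, it is enough to treat $\varepsilon = 2$.

Let $\eta$ generate the Hopf action on $S^{2k+1}$.
Take the preimages of two disjoint closed discs in $\mathbb{CP}^k$.
These are disjoint tubes $V_0$ and $V_1$, with identifications
$$ V_a \cong S^1 \times \{ w \in \C^k \mid |w| \leq 1 \}, \qquad a = 0,1, $$
under which $\eta$ rotates the first factor.
Let $\rho_a$ generate the action on $V_a$ that multiplies $w$ by unit
scalars. Let $\beta_a \subset V_a$ be the open ball of radius $1/4$ about
$(1,0)$ in the flat product metric. It is invariant under $\rho_a$. Set
$$ A := S^{2k+1} \setminus (\beta_0 \cup \beta_1). $$

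By the disc theorem, $A$ is diffeomorphic to $[0,1] \times S^{2k}$, with
$\partial\beta_a$ corresponding to $\{a\} \times S^{2k}$.
By the uniqueness of collars, we can choose the diffeomorphism so that, near
the boundary, it takes the radial collars of the spheres $\partial\beta_a$
to the product collars. Denote by $t$ the coordinate on $[0,1]$.
Near $t = a$, the field $\rho_a$ is then tangent to the slices
$\{t\} \times S^{2k}$ and independent of $t$.

Reflections in the slices $t = j$, for $j \in \Z$, tile $\R \times S^{2k}$
by copies of $A$ and define a folding map
$\varphi \colon \R \times S^{2k} \to A$.
For $j \in \Z$, take $a \in \{0,1\}$ with $a \equiv j \pmod 2$, and set
$$ R_j := \varphi^{-1}\big(\operatorname{int} V_a \setminus \beta_a\big)
          \ \cap \ \big( (j-1,j+1) \times S^{2k} \big). $$
This open set is the double of $\operatorname{int} V_a \setminus \beta_a$
along $\partial\beta_a$. By our choice of collars, the two copies of
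$\rho_a$ fit together into a smooth vector field $\tilde\rho_j$ on $R_j$,
which generates a circle action. The sets $R_j$ are pairwise disjoint.

The fixed set $\gamma_j$ of this action is the double of a closed arc, so it
is a circle. The action makes the normal bundle of $\gamma_j$ into a complex
vector bundle, on which it acts by scalars. Complex vector bundles over a
circle are trivial. So $\gamma_j$ has an open neighbourhood
$Q_j \cong S^1 \times \{ |u| < 1 \} \subset S^1 \times \C^k$ in $R_j$ on
which $\tilde\rho_j$ rotates $u$. We choose $Q_j$ so thin that
$\varphi(Q_j)$ lies in the part of $V_a$ where $|w| < 1/2$.
Let $\tau_j$ generate the rotation of the first factor of $Q_j$.
We make these choices for $j=0$ and $j=1$, and we obtain the others by
translating by even integers.

Finally, let $H \subset A$ be the complement in $S^{2k+1}$ of the two closed
tubes $\{ |w| \leq 1/2 \}$. It is open and invariant under the Hopf action.
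Let $(H_j,\eta_j)$ be the copy of $(H,\eta)$ in $(j,j+1) \times S^{2k}$.

The circle charts
$$ (H_j,\eta_j), \qquad (R_j \setminus \gamma_j,\tilde\rho_j),
   \qquad (Q_j,\tau_j), \qquad \text{for } j \in \Z, $$
cover $\R \times S^{2k}$ and satisfy (1) and (2). Their vector fields have
no zeros. No point lies in three of the domains, and there are only two
kinds of non-empty overlaps.
The overlap of $R_j \setminus \gamma_j$ with $H_{j-1}$ or with $H_j$ is a
copy of $S^1 \times \{ 1/2 < |w| < 1 \}$.
Its overlap with $Q_j$ is $S^1 \times \{ 0 < |u| < 1 \}$.
In both cases one action rotates the first factor and the other action
rotates the second. So the charts are compatible, and the atlas is
independent.
\end{proof}

\begin{remark} \label{rk:saturation}
In any circle atlas, the set of charts that contain a point does not change
when we move the point by one of the actions, because overlaps are
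invariant. So the orbits partition the manifold, and an orbit that meets
the domain of a chart is contained in it.
The \textbf{saturation} of a subset is the union of the orbits that meet it.
The saturation of an open set is open.
For the atlas of Lemma~\ref{lem:model}, the saturation of
$(t_0,t_1) \times S^{2k}$ is contained in
$(t_0-\varepsilon, t_1+\varepsilon) \times S^{2k}$. \eor
\end{remark}

%=====================================================
\section{Atlases lift: from the cylinder to products}
\label{sec:lifting}
%=====================================================

In this section we prove Theorem~\ref{thm:products}.
We write $S := S^{2k}$.
The charts of the model are short in the direction of $\R$, so we can lift
them along a function on $N$, away from its singular set. We will choose the
function so that its singular set consists of circles, near which there is
another action.

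\begin{construction} \label{c:lift}
Let $f$ be a smooth function on a manifold $N_0$, with values in $\R$ or in
$\R/\Z$, and let $v$ be a vector field on $N_0$ with $df(v) = 1$.
Let $(W,\xi)$ be a circle chart on $\R \times S$ or on $(\R/\Z) \times S$,
respectively. Write $\xi = a\,\partial_t + \xi'$, where $\xi'$ is tangent to
$S$. The \textbf{lift} of $\xi$ is the vector field on
$(f \times \id)^{-1}(W) \subset N_0 \times S$ given by
$$ \hat\xi(p,z) := a(f(p),z)\, v(p) + \xi'(f(p),z). $$
It has the following properties.
\begin{enumerate}[label=(L\arabic*)]
\item The map $f \times \id$ takes $\hat\xi$ to $\xi$. The flow of $\hat\xi$
moves the point $p$ along a trajectory of $v$.
\item The lifts of commuting vector fields commute.
\item If a vector field $\sigma$ on an open subset of $N_0$ satisfies
$df(\sigma) = 0$ and $[\sigma,v] = 0$, then $\sigma$ commutes with every
lift.
\item Suppose that $W \subset J \times S$ for an interval $J$, and that the
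flow of $v$ identifies a subset $Y$ of $f^{-1}(J)$ with $Y_0 \times J$, where
$Y_0$ is open in a level set of $f$. Then $\hat\xi$ generates a circle action
on $(Y \times S) \cap (f \times \id)^{-1}(W) \cong Y_0 \times W$.
\end{enumerate}
Properties (L1) and (L3) follow from the formula.
For (L2) and (L4), note that in coordinates $(q,t)$ on $N_0$ in which $f = t$
and $v = \partial_t$, the lift is the field $(0,\xi)$. \eor
\end{construction}

We first treat dimension three.

\begin{proposition} \label{prop:three}
For every closed three-manifold $N$, the product $N \times S$ has an
independent circle atlas.
\end{proposition}

\begin{proof}
Every closed three-manifold has an open book decomposition; see \cite{Al}
for the orientable case and \cite{BE} for the non-orientable case.
That is, there exist a link $\Lambda \subset N$, a tubular neighbourhood
$\Lambda \times D^2$, and a fibration
$f \colon N \setminus \Lambda \to \R/\Z$ that is the angular coordinate of
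$D^2$ on this neighbourhood. Let $C$ be the interior of the neighbourhood,
and let $\sigma$ generate the action on $C$ that rotates each component of
$\Lambda$ and fixes the $D^2$ coordinate.
Choose $v$ on $N \setminus \Lambda$ such that $df(v) = 1$ and such that $v$
is the angular vector field of $D^2$ on $C \setminus \Lambda$.
The flow of $v$ is complete, and it preserves $C \setminus \Lambda$.

Take the atlas of Lemma~\ref{lem:model} with $\varepsilon = 1/2$.
It descends to a finite independent atlas on $(\R/\Z) \times S$, each of
whose charts $(W,\xi)$ lies over an arc of length $1/2$.
The flow of $v$ trivializes $f$ over such an arc.
So, by (L4), the lift $\hat\xi$ generates a circle action on
$\hat W := (f \times \id)^{-1}(W)$.
By (L1) and (L2), the lifted charts are pairwise compatible.
They cover $(N \setminus \Lambda) \times S$.

Add the chart $(C \times S,\sigma)$.
Its overlap with $\hat W$ is invariant under $\sigma$, because $\sigma$
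preserves $f$. It is invariant under $\hat\xi$, by (L1).
The two fields commute, by (L3). So we have a circle atlas.

At each point, the map $f \times \id$ takes the lifted fields to linearly
independent vectors, and it takes the non-zero vector $\sigma$ to zero.
So the atlas is independent.
\end{proof}

\begin{proposition} \label{prop:high}
Let $N$ be a closed connected manifold with $\dim N \geq 4$ and
$\chi(N) = 0$. Then $N \times S$ has an independent circle atlas.
\end{proposition}

\begin{proof}
By Asimov's theorem \cite{As}, $N$ has a decomposition into round handles
$S^1 \times D^i \times D^j$. As with ordinary handles, such a decomposition
gives a smooth function $f \colon N \to \R$ (see also \cite{Mi}) with the
following properties. Its critical set consists of finitely many circles, on
which $f$ takes distinct values. Near the critical circle with value $c$,
there are coordinates $(\phi,x,y) \in S^1 \times \R^i \times \R^j$ in which
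$$ f = c - |x|^2 + |y|^2 . $$
Choose a vector field $v'$ on $N$ that equals $(0,-x,y)$ in each of these
coordinate neighbourhoods and that satisfies $df(v') > 0$ on the complement
$N_0$ of the critical set. On $N_0$, set $v := v'/df(v')$.
In the coordinate neighbourhoods, the function $|x|\,|y|$ is constant along
the trajectories of $v$, and the field $\partial_\phi$ preserves $f$ and $v$.

Choose $\varepsilon > 0$ so small that the intervals
$[c-4\varepsilon,c+4\varepsilon]$ about the critical values are disjoint, and
that for each $c$ the compact subset of $S^1 \times \R^i \times \R^j$ given by
$|f-c| \leq 4\varepsilon$ and $|x|\,|y| \leq 2\varepsilon$ is contained in
the coordinate neighbourhood. In the slab
$N_c := f^{-1}\big((c-4\varepsilon,c+4\varepsilon)\big)$, define the
following subsets of the coordinate neighbourhood:
$$ \Theta_c := \{ \, |x|\,|y| < 2\varepsilon \, \}
   \qquad \text{and} \qquad
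   \Theta'_c := \{ \, |x|\,|y| \leq \varepsilon \, \}. $$
Then $\Theta_c$ is open, $\Theta'_c$ is closed in $N_c$, and both sets are
invariant under $\partial_\phi$. As long as a trajectory of $v$ stays in
$N_c$, it can neither enter nor leave either of these sets.
The trajectories outside $\Theta'_c$ stay away from the critical circle, so
they cross the entire slab. Thus the flow of $v$ trivializes $f$ on
$N_c \setminus \Theta'_c$.

\medskip\noindent
\emph{The charts.}
Take the atlas of Lemma~\ref{lem:model} with this $\varepsilon$.
For each of its charts $(W,\xi)$, fix a closed interval $J_W$ of length
$\varepsilon$ with $W \subset J_W \times S$, and set
$$ \hat W :=
\begin{cases}
 (f \times \id)^{-1}(W)
   & \text{if $J_W$ contains no critical value,} \\
 (f \times \id)^{-1}(W) \setminus (\Theta'_c \times S)
   & \text{if $J_W$ contains the critical value $c$.}
\end{cases} $$
These are open subsets of $N_0 \times S$, and only finitely many of them are
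non-empty. In the first case, the flow of $v$ trivializes $f$ over $J_W$.
In the second case, it does so outside $\Theta'_c$.
So by (L4), each $(\hat W,\hat\xi)$ is a circle chart.

For each critical value $c$, let $\Sigma_c$ be the saturation of
$(c-2\varepsilon,c+2\varepsilon) \times S$ in the model.
By Remark~\ref{rk:saturation}, it is an open subset of
$(c-3\varepsilon,c+3\varepsilon) \times S$. Set
$$ C_c := (\Theta_c \times S) \cap (f \times \id)^{-1}(\Sigma_c). $$
Then $(C_c,\partial_\phi)$ is a circle chart. The sets $C_c$ are pairwise
disjoint.

\medskip\noindent
\emph{The charts cover $N \times S$.}
Given $(p,z)$, choose $W$ that contains $(f(p),z)$.
If $(p,z)$ is not in $\hat W$, then $p \in \Theta'_c$ and
$|f(p)-c| \leq \varepsilon$ for some critical value $c$.
So $(p,z) \in C_c$.

\medskip\noindent
\emph{The charts are compatible.}
The vector fields commute, by (L2) and (L3). It remains to check that the
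overlaps are invariant.

Consider an overlap $\hat W \cap \hat W'$, and move one of its points $(p,z)$
by the flow of $\hat\xi$. By (L1), its image in the model stays in
$W \cap W'$. If $J_{W'}$ contains a critical value $c$, then $p$ moves along
a trajectory of $v$ within $N_c$, so it stays outside $\Theta'_c$.
In either case the point stays in $\hat W'$.

Next, consider an overlap $\hat W \cap C_c$.
It is invariant under $\partial_\phi$, because this field preserves $f$ and
$\Theta'_c$, and because the slabs about different critical values are
disjoint. Under the flow of $\hat\xi$, the image of a point of the overlap
stays in $\Sigma_c$, because $\Sigma_c$ is a union of orbits.
Hence $p$ moves along a trajectory of $v$ within $N_c$, so it stays in
$\Theta_c$. Thus the point stays in $C_c$.

\medskip\noindent
\emph{The atlas is independent.}
At each point, the map $f \times \id$ takes the lifted fields to linearly
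independent vectors, and it takes the non-zero vector $\partial_\phi$ to
zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
By Remark~\ref{rk:atlas} and Theorem~\ref{thm:known}, (b) implies (c).
By the Chern--Gauss--Bonnet theorem, (c) implies (a).

Assume (a). If $m$ is odd, the Hopf action on $S^m$ gives an independent
atlas with a single chart. If $m$ is even, then $\chi(N) = 0$.
If $\dim N \leq 2$, then $N$ is a circle, a torus, or a Klein bottle.
Each of these has a circle action without fixed points, which again gives a
single chart. The remaining cases are Propositions~\ref{prop:three}
and~\ref{prop:high}.
\end{proof}

%=====================================================
\section{Relations with earlier work}
\label{sec:literature}
%=====================================================

The closest earlier results are those of Paternain and Petean.

\begin{remark}
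Theorem~B of \cite{PP2} concerns a connected sum $X \# E$ as in
Corollary~\ref{cor:bordism}, where the fibre of $E$ has an invariant metric
of non-negative curvature. It says that the volume of $X \# E$ can be
collapsed with $\sec \geq -1$. The proof combines the metrics of Cheeger and
Gromov with those of Fukaya and Yamaguchi \cite{FY}.
When the structure group acts non-trivially, Corollary~\ref{cor:bordism}
recovers this conclusion without the assumption on the curvature of the
fibre, and it also gives the vanishing of the minimal entropy.

Theorem~A of \cite{PP2} says that every spin bordism class contains a
manifold whose volume can be collapsed in this way. Its authors expected the
same to hold for minimal entropy, and they pointed out that an
$\cF$-structure on $E$ could be combined with their connected sum theorem.
Our deduction of Corollary~\ref{cor:bordism} from
Theorem~\ref{thm:bundles} follows their outline.
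Their Question~1, which asks whether every closed simply connected manifold
of dimension at least five collapses with curvature bounded from below, is
not settled here. \eor
\end{remark}

\begin{remark}
The diffeomorphism $\Phi$ in the proof of Lemma~\ref{lem:circles} is the
usual cross-section for the adjoint action. If $s$ is the momentum map of a
Hamiltonian action, then formula \eqref{eq:gauge} gives circles in the Thimm
torus action of Guillemin and Sternberg \cite{GS}. Woodward used these
circles for non-abelian symplectic cutting \cite{Wo}.
What we add is the induction over the zero set of a generic $s$, which
extends the family of commuting actions to the whole manifold. \eor
\end{remark}

\begin{remark}
Soma \cite{So} in dimension three, and Gromov \cite[Appendix~2]{Gr} in all
odd dimensions, showed that polarized structures pass to connected sums;
see also \cite[Theorem~5.9]{PP1} and \cite[Proposition~2]{To}.
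Lemma~\ref{lem:model} is their construction, applied to an infinite
connected sum of spheres. The point for us is that its charts have bounded
length. This is why the monodromy of the open book, and the attaching maps
of the round handles, impose no conditions in
Section~\ref{sec:lifting}. \eor
\end{remark}

We end with the limits of the results.

\begin{remark} \
\begin{enumerate}
\item Theorem~\ref{thm:intro1} has no analogue for finite structure groups.
A product of two closed hyperbolic surfaces has positive simplicial volume,
so by \cite{PP1} it has no $\cF$-structure.
\item The atlas in Part~(2) of Theorem~\ref{thm:bundles} is non-vanishing,
but it need not be independent, and we do not claim that the minimal volume
vanishes there. The distinction matters: Januszkiewicz's manifolds
\cite[Example~1.9]{CG} have $\cF$-structures of positive rank and non-zero
signature.
\item Theorem~\ref{thm:products} treats trivial sphere bundles.
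We do not know whether every linear sphere bundle whose total space has
Euler characteristic zero has minimal volume zero. \eor
\end{enumerate}
\end{remark}

\end{document}
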